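\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\bi}{{\mathbf{i}}}
\newcommand{\Ap}{\mathcal{A}_\bs(\bR_{>0})}
\newcommand{\Xp}{\mathcal{X}_\bs(\bR_{>0})}
\newcommand{\UCA}{\mathscr{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{im}

\title[Cluster Nielsen realization by averaging]{Nielsen realization for cluster modular groups by averaging}
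\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishibashi showed that every finite subgroup of a cluster modular group fixes a point of the cluster manifolds $\Ap$ and $\Xp$, provided that a filling set exists. We prove this in a few lines: the sum over the orbit of a filling set is a positive Laurent polynomial with a single minimizer. Only one of the two conditions defining a filling set is needed. By a separate argument, which averages vector fields instead of functions, we then remove the hypothesis altogether. This settles in particular the case of type $X_7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{fixed point} of a group action means a point fixed by all the elements of the group at once. Kerckhoff \cite{Ker} solved the Nielsen realization problem by showing that a finite group of mapping classes of a hyperbolic surface has a fixed point in the Teichm\"uller space.

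The same question can be asked for any mutation class $\bs$ of seeds. The mapping class group is then replaced by the cluster modular group $\Gamma_\bs$ of Fock and Goncharov \cite{FG09}. It acts on two cluster manifolds, related by the equivariant ensemble map $p:\Ap\to\Xp$. Finite cyclic subgroups always have fixed points, by a topological argument \cite{Ish19}, \cite[Appendix~A]{Ish26}. For the Donaldson--Thomas (DT) transformation in finite type, the fixed point is unique \cite{dSGL}. General finite subgroups were treated by Ishibashi in \cite{Ish26}.

\subsection{Nielsen realization theorem}
Our first purpose is a short proof of the main theorem of that paper.

\begin{introthm}[{\cite[Theorem 1]{Ish26}}; Theorem \ref{thm:main} below]\label{introthm:main}
If $\bs$ admits a filling set (Definition \ref{def:filling}), then each finite subgroup $G\subset\Gamma_\bs$ fixes a point of $\Ap$, and hence a point of $p(\Ap)\subset\Xp$.
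\end{introthm}

The argument in \cite{Ish26} minimizes the maximum of the functions $\log\phi^\ast F$, where $\phi\in G$ and $F$ runs over the filling set. These logarithms are affine along the fibers of $p$. Uniqueness of the minimizer is therefore approached in two steps, through a criterion for strict convexity across the fibers and through subgradients along them.

We minimize the \emph{sum} of the functions $\phi^\ast F$ themselves. This is a sum of exponentials, strictly convex in all directions, so both steps disappear. The slope-span condition on a filling set is no longer needed, and nothing about cluster algebras is used beyond the definitions. The whole proof consists of Lemma \ref{lem:conifold} and one paragraph in Section \ref{sec:main}.

Both ingredients have precedents. Summing over an orbit and minimizing is the scheme of Kerckhoff \cite{Ker}, also followed in \cite{Wol,BBFS}. The minimizer of a positive Laurent polynomial is the \emph{conifold point} of Galkin \cite{Gal}, who attributes the convexity argument to Mikhalkin. The idea of using positive Laurent polynomials as length functions in this problem is Ishibashi's.

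\subsection{Nielsen realization theorem without filling sets}
Filling sets are constructed in \cite{Ish26} for the classes with a cluster DT transformation and for once-punctured closed surfaces. The type $X_7$ is left open there \cite[Remark 4.13]{Ish26}. Our second result, which to our knowledge is new, is that no hypothesis is necessary.

\begin{introthm}[Theorem \ref{thm:general}]\label{introthm:general}
For every skew-symmetrizable mutation class $\bs$, each finite subgroup $G\subset\Gamma_\bs$ fixes a point of $\Ap$, and hence a point of $\Xp$.
\end{introthm}

This also contains Theorems 2--4 of \cite{Ish26}. Its proof replaces the invariant function with one minimizer by an invariant vector field with one zero. Unlike the proof of Theorem \ref{introthm:main}, it relies on the positivity of $F$-polynomials \cite{GHKK}.

\subsection*{Organization of the paper}
Section \ref{sec:convex} contains the one fact on convex functions needed for Theorem \ref{introthm:main}, and Section \ref{sec:cluster} fixes the notation. Theorem \ref{introthm:main} is proved in Section \ref{sec:main}. Section \ref{sec:general} proves Theorem \ref{introthm:general} and is not used in the preceding sections.

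\section{Convex functions}\label{sec:convex}

\begin{lem}[cf.\ \cite{Gal}]\label{lem:conifold}
Let $T\subset\bR^n$ be a finite set such that $0$ is an interior point of its convex hull $\Conv(T)$, and let $c_\alpha>0$ for $\alpha\in T$. Then
\[
W(a)=\sum_{\alpha\in T}c_\alpha e^{\inprod{\alpha}{a}}
\]
has exactly one minimizer in $\bR^n$.
\end{lem}

\begin{proof}
Since $\Conv(T)$ contains a closed ball of some radius $r>0$ about $0$, we have $\max_{\alpha\in T}\inprod{\alpha}{a}\geq r|a|$ for all $a$. Thus $W(a)\to\infty$ as $|a|\to\infty$, and a minimizer exists. If $a\neq b$, the same inequality gives $\inprod{\alpha}{a-b}>0$ for some $\alpha\in T$, so that
\[
W(a)+W(b)-2W\Big(\frac{a+b}{2}\Big)=\sum_{\alpha\in T}c_\alpha\big(e^{\inprod{\alpha}{a}/2}-e^{\inprod{\alpha}{b}/2}\big)^2>0 .
\]
Hence $a$ and $b$ cannot both be minimizers.
\end{proof}

\section{Cluster algebra}\label{sec:cluster}

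We recall the definitions from \cite{FG09}, in the conventions of \cite{Ish26} and in logarithmic coordinates. Put $[u]_+:=\max\{u,0\}$ and $\ell(u):=\log(1+e^u)$.

\subsection{Cluster manifolds}
A mutation class $\bs$ consists of labeled seeds, connected to each other by mutations $\mu_1,\dots,\mu_n$ and relabelings. A seed $\bi\in\bs$ carries a skew-symmetrizable integral $n\times n$ matrix $\ve^\bi$ and two global charts
\[
a^\bi:\Ap\xrightarrow{\sim}\bR^n,\qquad x^\bi:\Xp\xrightarrow{\sim}\bR^n .
\]
Their components are the logarithms of the cluster variables $A_j^\bi$ and $X_j^\bi$. A relabeling permutes the indices. For a mutation $\bi'=\mu_k(\bi)$, we drop the superscript $\bi$ and mark the data of $\bi'$ by a prime. Then $\ve'$ is the usual matrix mutation of $\ve$, and for $j\neq k$,
\begin{align}
a'_j&=a_j, & a'_k&=-a_k+\sum_i[-\ve_{ki}]_+a_i+\ell\Big(\sum_i\ve_{ki}a_i\Big),\label{eq:A}\\
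x'_k&=-x_k, & x'_j&=x_j+[\ve_{jk}]_+x_k-\ve_{jk}\,\ell(x_k).\label{eq:X}
\end{align}
The \emph{ensemble map} $p$ is given in every seed by $x=\ve a$.

\subsection{Cluster modular group}
The group $\Gamma_\bs$ consists of the permutations of $\bs$ which preserve exchange matrices and commute with mutations and relabelings. It acts on the two manifolds by
\begin{equation}\label{eq:action}
a^{\phi(\bi)}\circ\phi=a^\bi,\qquad x^{\phi(\bi)}\circ\phi=x^\bi\qquad(\phi\in\Gamma_\bs),
\end{equation}
and $p$ is equivariant.

Let $\UCA_\bs^+$ be the set of functions on $\Ap$ which, for every seed $\bi$, are Laurent polynomials in $A_1^\bi,\dots,A_n^\bi$ with positive integral coefficients. By \eqref{eq:action}, the expression of $\phi^\ast F$ in the seed $\bi$ is the expression of $F$ in the seed $\phi(\bi)$. Hence $\Gamma_\bs$ preserves $\UCA_\bs^+$.

\section{Nielsen realization theorem}\label{sec:main}

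\begin{dfn}[{\cite[Definition 4.5]{Ish26}}]\label{def:filling}
Let $\Lambda\subset\UCA_\bs^+$ be a finite set, and expand its elements in a seed $\bi$.
\begin{enumerate}
\item $\Lambda$ is \emph{balanced} if $0$ is an interior point of $\Conv(S)\subset\bR^n$ for some set $S$ of exponent vectors occurring in the elements of $\Lambda$.
\item $\Lambda$ satisfies the \emph{slope-span condition} if the differences of exponent vectors occurring in a common element of $\Lambda$ span $(\ker\ve^\bi)^\perp$.
\end{enumerate}
It is a \emph{filling set} if both conditions hold for some $\bi$.
\end{dfn}

\begin{thm}\label{thm:main}
Suppose that a finite set $\Lambda\subset\UCA_\bs^+$ is balanced in some seed $\bi$, as is the case for a filling set. Then each finite subgroup $G\subset\Gamma_\bs$ fixes a point of $\Ap$, and hence a point of $p(\Ap)$.
\end{thm}

\begin{proof}
The function
\[
W:=\sum_{\phi\in G}\sum_{F\in\Lambda}\phi^\ast F
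\]
is $G$-invariant. Each summand lies in $\UCA_\bs^+$, so in the chart $a^\bi$ we have $W=\sum_{\alpha\in T}c_\alpha e^{\inprod{\alpha}{a}}$ with all $c_\alpha>0$. No cancellation occurs, so the summands with $\phi=1$ give $T\supset S$. By Lemma \ref{lem:conifold}, $W$ has exactly one minimizer. This point is fixed by $G$, and so is its image under the equivariant map $p$.
\end{proof}

\begin{rem}
Passing from the maximum to the sum also repairs a step in \cite{Ish26}. The function $L_G=\max_{\phi,F}\log\phi^\ast F$ used there can have many minimizers, contrary to \cite[Theorem 4.7]{Ish26}. Indeed, a filling set remains filling when a positive integer $N$ is added to it as a constant function. For large $N$, the function $L_G$ then takes its minimum value $\log N$ on a nonempty open set.
\end{rem}

\section{Nielsen realization theorem without filling sets}\label{sec:general}

From now on $\bs$ is arbitrary. We first find a fixed point in $\Xp$, then move it into the image of $p$, and finally lift it.

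\subsection{Poisson structure and $F$-polynomials}
For each seed, choose positive integers $d_j$ such that $(\ve_{ij}d_j)$ is skew-symmetric, and normalize them to have greatest common divisor $1$ on each indecomposable block of $\ve$. They are then determined by $\ve$ and unchanged by mutations. The Poisson bracket $\{x_i,x_j\}=\ve_{ij}d_j$ on $\Xp$ is independent of the seed \cite{FG09}, and hence $\Gamma_\bs$-invariant. Write $H_f:=\{f,\cdot\,\}$ for the Hamiltonian vector field of a function $f$. In any chart,
\begin{equation}\label{eq:P}
H_f=P\,\nabla f,\qquad P:=-(\ve_{ij}d_j),\qquad P^\top=-P,\qquad \im P=\im\ve .
\end{equation}

We quote the following from \cite[Propositions 3.13 and 5.1]{FZ}, where our $\ve_{kj}$ is denoted by $b_{jk}$. The positivity is \cite[Theorem 4.10]{GHKK}, applied with principal coefficients.

\begin{thm}\label{thm:F}
Fix a seed $\bi_0$ and put $Y_j:=X_j^{\bi_0}$. Each seed $\bi$ has vectors $c_1,\dots,c_n\in\bZ^n$ and nonzero polynomials $F_1,\dots,F_n$ in $Y$ with nonnegative coefficients, such that $F_j=1$ for $\bi=\bi_0$, and
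\[
X_k=Y^{c_k}\prod_jF_j^{\ve_{kj}} .
\]
Relabelings permute the $F_j$. Under $\mu_k$, we have $F'_j=F_j$ for $j\neq k$, and
\[
F_kF_k'=Y^{[c_k]_+}\prod_jF_j^{[\ve_{kj}]_+}+Y^{[-c_k]_+}\prod_jF_j^{[-\ve_{kj}]_+}.
\]
\end{thm}

Put $f_j:=\log F_j$. Writing $\equiv$ for equality up to a linear function of $x^{\bi_0}$, the two formulas give
\begin{equation}\label{eq:f}
x_k\equiv\sum_j\ve_{kj}f_j,\qquad f_k+f'_k\equiv\sum_j[-\ve_{kj}]_+f_j+\ell(x_k).
\end{equation}
In the chart $x^{\bi_0}$, the function $f_j$ is convex and has bounded gradient. Indeed, its gradient and Hessian are the mean and covariance of the exponents of $F_j$, weighted in proportion to the corresponding terms.

\subsection{Convex vector fields}

\begin{dfn}
A vector field on $\Xp$ is \emph{convex} if in every chart $x^\bi$ it has the form $v+P\,\nabla f$, where $v\in\bR^n$ is constant and $f$ is a smooth convex function with bounded gradient. Here $v$ and $f$ may depend on $\bi$.
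\end{dfn}

The set $\cC$ of convex vector fields is closed under sums and nonnegative multiples, so $\cC-\cC$ is a vector space. By \eqref{eq:action}, $\Gamma_\bs$ preserves $\cC$. To each seed we attach its scaled coordinate fields and its Euler field,
\[
\xi_j:=d_j\frac{\partial}{\partial x_j},\qquad E:=\sum_jx_j\frac{\partial}{\partial x_j}.
\]
Note that $H_{x_k}=\sum_j\ve_{kj}\xi_j=-d_k\sum_j\ve_{jk}\,\partial/\partial x_j$.

\begin{lem}\label{lem:xi}
For any seeds $\bi_0$ and $\bi$, the field $\xi^\bi_j-H_{f_j}$ is constant in the chart $x^{\bi_0}$. In particular, $\xi_j^\bi\in\cC$.
\end{lem}

\begin{proof}
The chain rule applied to \eqref{eq:X} gives $\xi'_j=\xi_j$ for $j\neq k$, and
\[
\xi_k+\xi'_k=d_k\sum_j\big([\ve_{jk}]_+-\ve_{jk}\ell'(x_k)\big)\frac{\partial}{\partial x_j}
=\sum_j[-\ve_{kj}]_+\xi_j+H_{\ell(x_k)} .
\]
By \eqref{eq:f}, the fields $H_{f_j}$ obey the same recursion up to a field which is constant in the chart $x^{\bi_0}$. The claim is clear for $\bi=\bi_0$, and follows by induction along a path from $\bi_0$ to $\bi$.
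\end{proof}

\begin{lem}\label{lem:psi}
Let $\psi:\bR\to\bR$ be a smooth convex function with $|\psi'|\leq M$. Then $H_{\psi(x_k)}\in\cC-\cC$ for every coordinate $x_k$ of every seed.
\end{lem}

\begin{proof}
The field $R:=M\sum_j|\ve_{kj}|\,\xi_j$ is convex by Lemma \ref{lem:xi}. By the same lemma, in any chart $x^{\bi_0}$ the field $H_{\psi(x_k)}+R$ is a constant plus $H_h$, where $h:=\psi(x_k)+M\sum_j|\ve_{kj}|f_j$. By the first relation in \eqref{eq:f}, $\nabla h$ is bounded and
\[
\Hess h=\psi''(x_k)\,\nabla x_k(\nabla x_k)^\top+\sum_j\big(M|\ve_{kj}|+\psi'(x_k)\ve_{kj}\big)\Hess f_j
\]
is positive semidefinite. Hence $H_{\psi(x_k)}+R\in\cC$.
\end{proof}

\begin{lem}\label{lem:Euler}
The difference of the Euler fields of any two seeds is Hamiltonian and belongs to $\cC-\cC$.
\end{lem}

\begin{proof}
Relabelings do not change $E$, so it suffices to treat one mutation $\mu_k$. Let $L$ be a primitive of $\ell(u)-u\ell'(u)$. By \eqref{eq:X}, we have $E(x'_k)=x'_k$ and $E(x'_j)=x'_j+\ve_{jk}L'(x_k)$ for $j\neq k$. Therefore
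\[
E'-E=-L'(x_k)\sum_j\ve_{jk}\frac{\partial}{\partial x_j}=d_k^{-1}H_{L(x_k)} .
\]
Now $|L''(u)|=|u|\ell''(u)\leq|u|e^{-|u|}$. Thus $L'$ is bounded, and $|L''|\leq\psi''$ for $\psi(u):=C\sqrt{1+u^2}$ with $C$ large, since $\psi''(u)=C(1+u^2)^{-3/2}$. Lemma \ref{lem:psi} applies to both $\psi+L$ and $\psi$, which proves the claim.
\end{proof}

\begin{rem}
Up to normalization, $L$ is the Rogers dilogarithm in a logarithmic variable. The role of dilogarithms in the Hamiltonian description of mutations is well known \cite{FGq,GNR}. The recursion in the proof of Lemma \ref{lem:xi} is a linearized exchange relation, as in the symplectic double of \cite{FGq}. The next lemma is a standard monotonicity argument.
\end{rem}

\begin{lem}\label{lem:zero}
For any seed $\bi$ and any $U\in\cC$, the field $E^\bi-U$ has exactly one zero.
\end{lem}

\begin{proof}
In the chart $x^\bi$, the zeros are the solutions of $x=v+P\,\nabla f(x)$. The right-hand side is bounded and continuous, so a solution exists by Brouwer's theorem. Let $x,y$ be two solutions and $w:=x-y$. Then $w=PQw$, where $Q:=\int_0^1\Hess f(y+tw)\,dt$ is symmetric and positive semidefinite. Since $P$ is skew-symmetric, $\inprod{Qw}{w}=\inprod{Qw}{PQw}=0$. Hence $Qw=0$, and $w=PQw=0$.
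\end{proof}

\subsection{Fixed points}

\begin{thm}\label{thm:general}
Each finite subgroup $G\subset\Gamma_\bs$ fixes a point of $\Ap$, and hence a point of $\Xp$.
\end{thm}

\begin{proof}
Fix a seed $\bi$.

\smallskip\noindent\textbf{Step 1: A fixed point in $\Xp$.}
By \eqref{eq:action} we have $\phi_\ast E^\bi=E^{\phi(\bi)}$, so the field $E_G:=|G|^{-1}\sum_{\phi\in G}E^{\phi(\bi)}$ is $G$-invariant. By Lemma \ref{lem:Euler}, $E_G-E^\bi$ is Hamiltonian and equals $V-U$ for some $U,V\in\cC$. The field $V_G:=\sum_{\phi\in G}\phi_\ast V$ is convex and $G$-invariant. By Lemma \ref{lem:zero}, the $G$-invariant field
\[
E_G-V_G=E^\bi-\Big(U+\sum_{\phi\neq1}\phi_\ast V\Big)
\]
has exactly one zero $z_0$. This point is fixed by $G$.

\smallskip\noindent\textbf{Step 2: Moving it into the image of $p$.}
Work in the chart $x^\bi$, where $p(\Ap)=\im\ve$, and let $\pi:\bR^n\to\bR^n/\im\ve$ be the projection. By \eqref{eq:P}, $\pi$ annihilates Hamiltonian fields. Hence $\pi(E_G(x))=\pi(x)$ for all $x$, and $\pi(V_G(x))$ is a constant $c$. Evaluating at $z_0$ gives $\pi(z_0)=c$.

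The field $-V_G$ is bounded, so its flow exists for all time, and this flow commutes with $G$. The trajectory $z_t$ starting at $z_0$ therefore consists of fixed points, and $\pi(z_t)=(1-t)c$. Thus $z_1$ is a fixed point in $p(\Ap)$.

\smallskip\noindent\textbf{Step 3: Lifting it to $\Ap$.}
The fiber $p^{-1}(z_1)$ is nonempty and $G$-invariant, and it is an affine subspace in every chart. The last term of \eqref{eq:A} is constant on this fiber, so all transition maps restrict to affine maps on it. By \eqref{eq:action}, $G$ acts on the fiber by affine maps, and therefore fixes the barycenter of any orbit.
\end{proof}

\end{document}
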